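\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}[thm]{Assumption}
\def\pp{\mathbb P}
\def\ee{\mathbb E}
\def\qq{\mathbb Q}
\def\e{\mathrm e}
\def\d{\mathrm d}
\def\eps{\varepsilon}
\def\mfa{\mathfrak a}
\def\step{\mathrm{step}}

\title{Sharp moderate deviations for the stationary\\ stochastic six vertex model and ASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to leading exponential order, both tails of the height function of the stationary stochastic six vertex model throughout the moderate deviations regime. In the characteristic direction the upper tail is $\exp(-\frac23u^{3/2})$ and the lower tail is $\exp(-\frac1{12}u^3)$, as for the Baik--Rains distribution. Off that direction, one explicit rate function describes the crossover of both tails to Gaussian behavior.

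The results hold for all vertex probabilities $0\le\delta_2<\delta_1<1$, and are uniform enough to give the same statements for the stationary ASEP. They improve the estimates of Landon and Sosoe, who assumed $\delta_2<\frac12$, did not identify constants, and bounded the lower tail from above only, with exponent $\frac32$.
\end{abstract}

\section{Introduction}

The stochastic six vertex model (S6V) of Gwa and Spohn \cite{GS92} is a discrete time relative of the asymmetric simple exclusion process (ASEP), to which it degenerates \cite{A17}. Both models lie in the Kardar--Parisi--Zhang (KPZ) class. For step initial data the S6V height function has Tracy--Widom fluctuations \cite{BCG}. For stationary data, Aggarwal \cite{A18} proved in both models that the limit law along the characteristic is the Baik--Rains distribution \cite{BR}. The logarithms of the upper and lower tails of this law behave like $-\frac23u^{3/2}$ and $-\frac1{12}u^3$.

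It is natural to ask how far these tails persist before the limit is taken. If $N$ is the effective size of the system, the largest conceivable range is $1\ll u\ll N^{2/3}$, where $u$ is measured in units of $N^{1/3}$. Landon and Sosoe \cite{LS} showed that in this range the upper tail lies between $c\e^{-Cu^{3/2}}$ and $C\e^{-cu^{3/2}}$, and that the lower tail is at most $C\e^{-cu^{3/2}}$. They predicted that the true exponent of the lower tail is $3$. Their proof uses a microscopic concavity coupling, which requires one of the two vertex probabilities to be less than $\frac12$.

We prove that both Baik--Rains tails, constants included, are correct in the entire range, and we remove the restriction on the vertex probabilities. We also find the rate function when the observation point is at any distance $o(N)$ from the characteristic.

\subsection{Moderate deviations of KPZ models}

\subsubsection{Integrable approaches}

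At zero temperature, sharp lower tails are known for geometric last passage percolation \cite{BDMMZ} and for the classical $\beta$-ensembles \cite{BBBK}. For the S6V model and ASEP with step data, the main tool is an identity of Borodin \cite{B18} and Borodin--Olshanski \cite{BO}, which links the height function to a determinantal process. It gave non-optimal tail bounds in \cite{ACG,DH} and a lower tail large deviation principle in \cite{DLM}.

The closest result to our lower tail estimate is due to Ghosal and Silva \cite{GS25}. Using Riemann--Hilbert analysis, they found the sharp constants in both tails for the S6V model with \emph{step} data and fixed parameters, for $u\le N^{1/6-\delta}$. Along the way we extend their lower tail theorem to $u\ll N^{2/3}$, and to the ASEP.

\subsubsection{Probabilistic approaches}

Emrah, Janjigian and Sepp\"al\"ainen \cite{EJS} obtained sharp upper tails in exponential last passage percolation from a moment generating function identity of Rains \cite{R}. The work \cite{LS} combines the S6V form of this \emph{Rains--EJS identity} with the second class particle methods of Bal\'azs and Sepp\"al\"ainen \cite{BS}. Recently \cite{KSZ} extended the approach to a large class of lattice recursions, obtaining the upper tail exponent $\frac32$ under a convexity hypothesis. These works do not give a cubic lower tail.

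\section{Definitions and results}

\subsection{The stochastic six vertex model}

Fix $0\le\delta_2<\delta_1<1$ and consider the box $\{1,\dots,x\}\times\{1,\dots,y\}$. Each edge carries at most one arrow, and arrows point north or east. Given the arrows that enter through the west and south sides, the vertices are updated in order of increasing coordinate sum. A vertex receiving zero or two arrows emits the same number. A lone arrow from the south continues north with probability $\delta_1$, and a lone arrow from the west continues east with probability $\delta_2$. Otherwise the arrow turns. (The case $\delta_1<\delta_2$ is obtained by reflection in the diagonal.)

Let $\mathsf W,\mathsf S,\mathsf E,\mathsf N$ count the arrows crossing the four sides of the box. The height function is
\[
H=H(x,y)=\mathsf W-\mathsf N=\mathsf E-\mathsf S .
\]
Put
\[
\kappa=\frac{1-\delta_1}{1-\delta_2},\qquad q=\frac{\delta_2}{\delta_1},\qquad N=(1-\kappa)y,\qquad
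b_1(r)=\frac{\kappa\e^r}{1+\kappa\e^r},\qquad b_2(r)=\frac{\e^r}{1+\e^r}.
\]
Under $\pp^{s,t}$, arrows enter independently, with probability $b_1(s)$ at each site of the west side and $b_2(t)$ at each site of the south side. The \emph{stationary} models are the $\pp^{t,t}$. The model with \emph{step} data is $\pp^{\step}=\pp^{-\infty,\infty}$.

All of our constants are expressed through
\[
\Phi(r)=y\log(1+\kappa\e^r)-x\log(1+\e^r),\qquad x_0(r)=y\kappa\Big(\frac{1+\e^r}{1+\kappa\e^r}\Big)^2 .
\]
The stationary mean is $\ee^{t,t}H=\Phi'(t)$, and the characteristic direction is $x=x_0:=x_0(t)$. If $\kappa<x/y<\kappa^{-1}$, then $\Phi'$ has a unique minimizer $t_*$, determined by $x_0(t_*)=x$. We set
\[
h_*=\Phi'(t_*),\qquad \sigma=\big(\tfrac12\Phi'''(t_*)\big)^{1/3}.
\]
These are the centering and the fluctuation scale for step data.

\subsection{Results for the stochastic six vertex model}

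\begin{ass}\label{ass}
For some $\mfa>0$ we have $q\le1-\mfa$ and $\mfa\le b_i(t)\le1-\mfa$ for $i=1,2$.
\end{ass}

Any fixed $\delta_1,\delta_2,t$ satisfy this assumption, and so does the degeneration to the ASEP. It is implied by the hypotheses of \cite[Theorem 2.3]{LS}. Under it, $\sigma\asymp N^{1/3}$ near the characteristic.

Given a level $h\in\mathbb R$, define
\begin{equation}\label{eq:I}
z=\frac{h-h_*}{\sigma},\qquad w=\Big(\frac{\ee H-h_*}{\sigma}\Big)^{1/2},\qquad
I(z,w)=\frac{w^3}3-wz+\frac23z_+^{3/2}+\frac1{12}z_-^3 ,
\end{equation}
where $z_\pm=\max(\pm z,0)$. The mean corresponds to $z=w^2$, which is the only zero of $I(\cdot,w)$. The parameter $w\asymp|x-x_0|N^{-2/3}$ measures the distance to the characteristic. Write $\mathcal P(h)=\pp[H\ge h]$ if $h\ge\ee H$, and $\mathcal P(h)=\pp[H\le h]$ if $h<\ee H$.

\begin{thm}\label{thm:main}
Consider the stationary model $\pp^{t,t}$ under Assumption \ref{ass}, and let $\eta\in(0,1)$. There are $c,C>0$, depending only on $\mfa$ and $\eta$, such that if $N\ge C$, $|x-x_0|\le cN$ and $|h-\ee H|\le cN$, then
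\begin{equation}\label{eq:main}
C^{-1}\e^{-(1+\eta)I(z,w)}\le\mathcal P(h)\le C\e^{-(1-\eta)I(z,w)} .
\end{equation}
\end{thm}

For bounded $w$ this reads as follows.

\begin{cor}\label{cor}
Suppose in addition that $|x-x_0|\le A_0N^{2/3}$, and let $c,C$ depend also on $A_0$. For $N\ge C$ and $1\le u\le cN^{2/3}$,
\begin{align*}
C^{-1}\e^{-(1+\eta)\frac23u^{3/2}}&\le\pp[H-\ee H\ge u\sigma]\le C\e^{-(1-\eta)\frac23u^{3/2}},\\
C^{-1}\e^{-(1+\eta)\frac1{12}u^{3}}&\le\pp[H-\ee H\le-u\sigma]\le C\e^{-(1-\eta)\frac1{12}u^{3}} .
\end{align*}
\end{cor}

For large $w$ and $|u|\ll w^2$ we have $I(w^2+u,w)\sim u^2/(4w)$, so both tails begin as Gaussian tails. The cubic term in the lower tail appears only below the level $h_*$. For $x$ farther than $cN$ from $x_0$, one can compare with $H(\lceil x_0\rceil,y)$, from which $H(x,y)$ differs by a sum of i.i.d.\ Bernoulli variables \cite[Lemma A.2]{A18}. As in \cite[Section 6.4]{LS}, this gives the bounds of Corollary \ref{cor} with unspecified constants and an added sub-Gaussian term. We do not address subleading corrections, or the rate function for deviations of order $N$.

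The upper tail comes from the following estimate. It determines every positive exponential moment up to a constant factor, in every box.

\begin{thm}\label{thm:mgf}
Let $x,y\ge1$, $t\in\mathbb R$, $\theta\ge0$ and $\mathcal M=\max\{\e^{\Phi(t)-\Phi(t-\theta)},\e^{\Phi(t+\theta)-\Phi(t)}\}$. Then
\[
\mathcal M\le\ee^{t,t}[\e^{\theta H}]\le\Big(2\sum_\mu q^{|\mu|}\e^{\theta\sqrt{|\mu|}}\Big)\mathcal M,
\]
where the sum runs over all integer partitions and is finite.
\end{thm}

\subsection{Results for the ASEP}

Let particles on $\mathbb Z$ jump left at rate $\mathsf r_-$ and right at rate $\mathsf r_+$, subject to exclusion, with $\mathsf r_->\mathsf r_+\ge0$. Let $J_T(\mathsf x)$ be the net flux from left to right across the space-time segment joining $(\frac12,0)$ to $(\mathsf x+\frac12,T)$. Put
\begin{equation}\label{eq:asep}
\tau=(\mathsf r_--\mathsf r_+)T,\qquad b_*=\frac12\Big(1+\frac{\mathsf x}\tau\Big),\qquad h_*=-\tau b_*^2,\qquad\sigma^3=\tau b_*^2(1-b_*)^2 .
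\end{equation}
For Bernoulli initial data of density $b$ we have $\ee J_T(\mathsf x)=-\tau b(1-b)-b\mathsf x$.

\begin{thm}\label{thm:asep}
Let $b\in(0,1)$. Theorem \ref{thm:main} and Corollary \ref{cor} hold for the ASEP with Bernoulli$(b)$ initial data, with $H$, $N$ and $x-x_0$ replaced by $J_T(\mathsf x)$, $\tau$ and $\mathsf x-(2b-1)\tau$. The dependence on $\mfa$ becomes a dependence on $b$ and $\mathsf r_+/\mathsf r_-$.
\end{thm}

\subsection{Step initial data}

\begin{thm}\label{thm:step}
Suppose that Assumption \ref{ass} holds with $t=t_*$, and let $\eta\in(0,1)$. There are $c,C>0$, depending only on $\mfa$ and $\eta$, such that for $N\ge C$ and $1\le v\le cN^{2/3}$,
\[
C^{-1}\e^{-(1+\eta)v^3/12}\le\pp^{\step}[H\le h_*-v\sigma]\le C\e^{-(1-\eta)v^3/12}.
\]
The same holds for the ASEP started with the positive sites occupied and the others empty, with $N=\tau$, provided $\mathsf r_+/\mathsf r_-\le1-\mfa$ and $|\mathsf x|\le(1-\mfa)\tau$.
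\end{thm}

\subsection{Methods and outline}

For the upper tail we show that the stationary height exceeds the larger of two one-sided heights by $O(1)$. The difference is controlled by the order of two families of second class particles. Estimates of this kind go back to \cite{BS}, and versions for the S6V model appear in \cite{LS,DH,ACH}. We use only the invariance of a measure on orderings, and no monotone coupling of labels. This is why $\delta_2<\frac12$ is not needed.

For the lower tail we pass to a Schur measure, following \cite{B18,BO}, and condition on its length. The conditioned measure satisfies a discrete loop equation of the type introduced by Nekrasov \cite{N} and developed in \cite{BGG}. The equation evaluates $\ee[Y+Y^{-1}]$, for a positive observable $Y$, in terms of the logarithmic derivative of the probability we want. The inequality $Y+Y^{-1}\ge2$ then gives the constant $\frac1{12}$, and a monotonicity argument shows that this inequality is nearly attained. The same observable controls the passage back to $q>0$, and also the effect of sparse Bernoulli boundary data.

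To get from sparse boundary data to stationary data, we use a symmetry that exchanges the two boundary parameters. It refines the Rains--EJS identity, and is a fluctuation relation similar to the one for symmetric exclusion in \cite{DG}.

\subsection{Notation}

A \emph{regular sequence} is a sequence of parameters $(\delta_1,\delta_2,t,x,y)$ satisfying Assumption \ref{ass} with a fixed $\mfa$, along which $N\to\infty$ and $x-x_0=o(N)$. The symbols $o(\cdot)$, $\ll$ and $\sim$ refer to such a sequence. Unless indicated otherwise, $c$, $C$ and the constants in $O(\cdot)$ and $\asymp$ depend only on $\mfa$. A statement proved along all regular sequences is automatically uniform in auxiliary choices, since the worst choice can be made at each index.

We write $L=H+x$ and $L_*=h_*+x$. The length of a partition $\lambda$ is $\ell(\lambda)$, its transpose is $\lambda'$, and $1^x$ denotes $x$ variables equal to $1$. Similarly $\kappa^y$, as the argument of a symmetric function, denotes $y$ variables equal to $\kappa$.

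\subsection{Organization of the paper}

Section \ref{sec:eq} proves the exchange symmetry and Section \ref{sec:coup} proves Theorem \ref{thm:mgf}. Section \ref{sec:schur} treats the Schur measure. Section \ref{sec:height} proves the tail estimates for the S6V model, and Section \ref{sec:asep} transfers them to the ASEP. The appendices contain the identity with the Schur measure and some calculus.

\section{Equilibrium properties of the six vertex model}\label{sec:eq}

\begin{lem}\label{lem:sym}
For $s,t\in\mathbb R$ and $h\in\mathbb Z$,
\[
\pp^{s,t}[H=h]=\e^{(s-t)h+\Phi(t)-\Phi(s)}\,\pp^{t,s}[H=h].
\]
\end{lem}

\begin{proof}
Let $\xi$ be a configuration in the box and let $\mathrm{wt}(\xi)$ be the product of its vertex probabilities. Let $\xi^*$ be obtained by rotating $\xi$ by $180^\circ$ and reversing all arrows. This involution exchanges $\mathsf W$ with $\mathsf E$ and $\mathsf S$ with $\mathsf N$, so it preserves $H$. It exchanges the two types of turning vertex and fixes the other types. The number of south-to-east turns minus the number of west-to-north turns is $\mathsf E-\mathsf W$. Hence $\mathrm{wt}(\xi)=\kappa^{\mathsf E-\mathsf W}\mathrm{wt}(\xi^*)$. With all counts referring to $\xi$,
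\[
\pp^{s,t}[\xi]=\frac{(\kappa\e^s)^{\mathsf W}\e^{t\mathsf S}\,\mathrm{wt}(\xi)}{(1+\kappa\e^s)^y(1+\e^t)^x},\qquad
\pp^{t,s}[\xi^*]=\frac{(\kappa\e^t)^{\mathsf E}\e^{s\mathsf N}\,\mathrm{wt}(\xi^*)}{(1+\kappa\e^t)^y(1+\e^s)^x}.
\]
Thus $\pp^{s,t}[\xi]=\e^{s(\mathsf W-\mathsf N)-t(\mathsf E-\mathsf S)+\Phi(t)-\Phi(s)}\pp^{t,s}[\xi^*]$. Now sum over $\xi$ with $H=h$.
\end{proof}

For $s=t$ the proof shows that $\mathsf N$ and $\mathsf S$ have the same law, so $\ee^{t,t}H=yb_1(t)-xb_2(t)=\Phi'(t)$. Summing the lemma over $h$ recovers the Rains--EJS identity \cite[Lemma 3.2]{LS},
\begin{equation}\label{eq:ejs}
\ee^{s,t}[\e^{(t-s)H}]=\e^{\Phi(t)-\Phi(s)} .
\end{equation}

There is a second symmetry. Exchange arrows with empty edges, and then reflect in the diagonal. This preserves the vertex probabilities and $L$, swaps $x$ and $y$, and replaces the stationary parameter $t$ by $-t-\log\kappa$. It preserves $\sigma,z,w$ and regularity, and reverses the sign of $t-t_*$. When studying $\pp^{t,t}$ we may therefore assume
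\begin{equation}\label{eq:side}
t\le t_*,\qquad\text{equivalently}\qquad x\ge x_0 .
\end{equation}

\section{Couplings and second class particles}\label{sec:coup}

\subsection{Basic coupling}

Attach to each vertex independent coins that tell a lone arrow from the south or from the west what to do. Use the same coins for all boundary data. If one boundary condition contains another, then the same is true of the resulting configurations. From $H=\mathsf E-\mathsf S=\mathsf W-\mathsf N$ we see that $H$ increases when arrows are added on the west side, and decreases when they are added on the south side. In particular, $H$ under $\pp^{s,t}$ is stochastically increasing in $s$ and decreasing in $t$, and step data give the smallest height. We refer to these facts as \emph{monotonicity}.

Let $\mathsf S_j$ count the arrows entering through the first $j$ sites of the south side. Then $H+\mathsf S_j$ is the height function of the box formed by columns $j+1,\dots,x$. Therefore
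\begin{equation}\label{eq:subbox}
H\ge H_j-\mathsf S_j ,
\end{equation}
where $H_j$ is the height of this smaller box with step data. The $H_j$ are independent of the boundary data.

\subsection{Proof of Theorem \ref{thm:mgf}}

The lower bound follows from \eqref{eq:ejs} and monotonicity, by comparison with $\pp^{t-\theta,t}$ and $\pp^{t,t+\theta}$.

For the upper bound let $\xi$ have law $\pp^{t,t}$. In the basic coupling, construct $\xi^-$ by emptying the west boundary, and $\xi^+$ by filling the south boundary. Then $\xi^-\le\xi\le\xi^+$. Denote the heights of $\xi^\pm$ by $H^\pm$. The second class particles are the arrows of $\xi^+$ that are not in $\xi^-$. Label such an arrow $\mathsf b$ if it is in $\xi$, and $\mathsf a$ otherwise. Then $H-H^-$ is the number of $\mathsf b$'s leaving through the east side, and $H-H^+$ is the number of $\mathsf a$'s leaving through the north side. Let
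\[
\Theta=H-\max(H^-,H^+)
\]
be the smaller of these two numbers.

Condition on $(\xi^-,\xi^+)$, and update the vertices one at a time. At each stage, read the labels on the current front from northwest to southeast. The initial word is $\mathsf b\cdots\mathsf b\,\mathsf a\cdots\mathsf a$. The word can change only at a vertex where two second class particles meet. At such a vertex $\xi^-$ is empty and $\xi^+$ is full, so the conditioning says nothing about the coins there. The two adjacent letters change from $\mathsf{ab}$ to $\mathsf{ba}$ with probability $\delta_1$, and from $\mathsf{ba}$ to $\mathsf{ab}$ with probability $\delta_2$.

Let $\mathrm{inv}$ be the number of pairs in which an $\mathsf a$ precedes a $\mathsf b$. Each update is reversible for the measure $q^{\mathrm{inv}}$, and the initial word has mass one. So the conditional probability of any final word is at most $q^{\mathrm{inv}}$. Words with given numbers of each letter correspond injectively to partitions $\mu$, with $|\mu|=\mathrm{inv}$. In the final word the north side precedes the east side, so $\mathrm{inv}\ge\Theta^2$. Hence
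\[
\ee[\e^{\theta\Theta}\mid\xi^-,\xi^+]\le\sum_\mu q^{|\mu|}\e^{\theta\sqrt{|\mu|}} .
\]
The sum is finite because $n$ has $\e^{O(\sqrt n)}$ partitions. Finally, monotonicity and \eqref{eq:ejs} give $\ee[\e^{\theta H^\pm}]\le\mathcal M$. \qed

\section{Tail estimates for the Schur measure}\label{sec:schur}

\subsection{Relation to the height function}

For $-\infty\le s<t\le\infty$ put $\beta=\e^s$ and $\beta'=\e^{-t}$. Let $\qq^{s,t}$ be the Schur measure $\propto s_\lambda(\rho_1)s_\lambda(\rho_2)$. Here $\rho_1$ consists of the variables $1^x$ and the dual variables $(\beta q^i)_{i\ge0}$, and $\rho_2$ consists of $\kappa^y$ and the dual variables $(\beta'q^i)_{i\ge0}$. A dual variable $\beta$ contributes $(-1)^{k-1}\beta^k$ to the $k$th power sum. For step data the measure is
\[
\qq(\lambda)=(1-\kappa)^{xy}\kappa^{|\lambda|}s_\lambda(1^x)s_\lambda(1^y).
\]
For $0<q\le1-\mfa$ define $g(k)=\prod_{j\ge0}(1+q^{k+j})^{-1}$. This function is increasing and at most $1$. It satisfies $g(0)\ge c$, and $g(-k)\le q^{k^2/2}$ for integers $k\ge0$.

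\begin{prop}\label{prop:id}
Let $0<q<1$ and $s<t$. Let $M\ge0$ be an integer random variable independent of the model, with $\pp[M=k]\propto(\beta\beta')^k/\prod_{i=1}^k(1-q^i)$. For every $m\in\mathbb Z$,
\begin{equation}\label{eq:id}
\ee^{s,t}\big[g(m-L-M)\big]=\ee_{\qq^{s,t}}\prod_{j\ge1}\frac1{1+q^{m+j-1-\lambda'_j}} .
\end{equation}
If $q=0$, then $L$ under $\pp^{\step}$ has the law of $\ell(\lambda)$ under $\qq$.
\end{prop}

For step data $M=0$, and this is the identity of \cite{B18,BO}. The shift $M$ for two-sided data appears in \cite{A18,BMP}. Appendix \ref{a:id} derives the form stated here.

\subsection{The loop equation}

Fix an integer $0\le n<\min(x,y)$. Let $F_n=\qq[\ell(\lambda)\le n]$, and let $\ee_n$ be expectation under $\qq$ conditioned on this event. Put $A=x-n$ and $B=y-n$. By the hook content formula, the points $l_i=\lambda_i+n-i$, $i\le n$, form under $\ee_n$ an orthogonal polynomial ensemble on $\mathbb Z_{\ge0}$, with law proportional to
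\begin{equation}\label{eq:ope}
\prod_{i<j}(l_i-l_j)^2\prod_i\omega(l_i),\qquad\omega(l)=\kappa^l\frac{(l+A)!\,(l+B)!}{(l!)^2}.
\end{equation}
Unoccupied sites are called holes. For real $d>0$ let
\[
X(d)=\prod_{i=1}^n\frac{l_i+d+1}{l_i+d}.
\]
For $0<d<\min(A,B)$ let
\[
p(d)=\sqrt{\kappa(A-d)(B-d)},\qquad Y(d)=\frac{d\,X(d)}{p(d)},\qquad\psi(d)=\ee_n\log Y(d).
\]
Finally, put
\[
R=-\kappa(1-\kappa)\,\partial_\kappa\log F_n,\qquad
\Gamma(k)=2\sqrt{\kappa(x-k)(y-k)}+\kappa(x+y)-(1+\kappa)k .
\]

\begin{lem}\label{lem:loop}
For $0<d<\min(A,B)$,
\[
\Xi(d):=\ee_n\big[Y(d)+Y(d)^{-1}-2\big]=\frac1{p(d)}\Big(\frac Rd-\Gamma(n+d)\Big).
\]
In particular $R\ge0$ and $R\ge d\,\Gamma(n+d)$.
\end{lem}

\begin{proof}
Consider the random rational function
\[
\zeta^2\prod_i\frac{\zeta-l_i-1}{\zeta-l_i}+\kappa(\zeta+A)(\zeta+B)\prod_i\frac{\zeta-l_i}{\zeta-l_i-1}.
\]
Its poles are simple and lie at positive integers $k$. Fix the positions of $n-1$ particles, none of them at $k-1$ or $k$. Moving the remaining particle from $k-1$ to $k$ multiplies the probability by
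\[
\frac{\kappa(k+A)(k+B)}{k^2}\prod_l\Big(\frac{k-l}{k-1-l}\Big)^2,
\]
where $l$ runs over the other particles. So the contributions of these two configurations to the expected residue at $k$ cancel. All other configurations have no pole at $k$.

The residues are $O(1+l_1^2)$ for fixed $n,x,y$, so we may take expectations in the partial fraction expansion. Only the polynomial part remains. Expanding at infinity and using $\sum l_i=|\lambda|+\binom n2$, its expectation is
\[
(1+\kappa)\zeta^2+\big(\kappa(A+B+n)-n\big)\zeta+\kappa xy-(1-\kappa)\ee_n|\lambda| .
\]
The constant term equals $R$, by differentiating the definition of $F_n$. Now set $\zeta=-d$ and divide by $d\,p(d)$. The last assertions follow from $\Xi\ge0$.
\end{proof}

\begin{lem}\label{lem:ric}
The function $d\,X(d)$ is increasing in $d$. There is a decreasing function $U$ with $0\le U\le\psi'$ such that
\[
2\cosh\psi\le2+\Xi\le2\e^U\cosh\psi .
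\]
Moreover $\psi^2\le\ee_n(\log Y)^2\le\Xi$.
\end{lem}

\begin{proof}
By telescoping,
\[
\partial_d\log\big(d\,X(d)\big)=\sum_{\text{holes }j}\frac1{(j+d)(j+d+1)} .
\]
Let $U(d)$ be the expectation of this sum. It is decreasing, and $U\le\psi'$ because $p$ is decreasing. Jensen's inequality gives $\ee_nY^{\pm1}\ge\e^{\pm\psi}$, hence the first inequality. The last assertion follows from $2\cosh a-2\ge a^2$.

The holes form a determinantal process whose kernel is an orthogonal projection. So for finitely supported $f\ge-1$, the inequality $\det(1+T)\le\e^{\operatorname{Tr}T}$ for symmetric $T\ge-1$ gives
\[
\ee_n\prod_{\text{holes}}(1+f(j))\le\exp\ee_n\sum_{\text{holes}}f(j).
\]
Restrict the product defining $X$ to the particles in $[0,k]$. The result is a deterministic multiple of $\prod\frac{j+d}{j+d+1}$, taken over the holes in $[0,k]$. Apply the last display to this product and to its reciprocal, and let $k\to\infty$. This gives $\ee_nY\cdot\ee_nY^{-1}\le\e^U$. Therefore $\ee_nY^{\pm1}\le\e^{U\pm\psi}$.
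\end{proof}

\subsection{The lower tail of the length}

We use Lemma \ref{lem:det}, which provides $\gamma\asymp1$ such that $\Gamma(L_*+r)=-\gamma r+O(r^2/N)$.

\begin{prop}\label{prop:schur}
Along a regular sequence, let $n=L_*-V$ be an integer with $\sigma\ll V\ll N$. Then
\[
R\sim\frac{\gamma V^2}4,\qquad-\log F_n\sim\frac{V^3}{12\sigma^3}.
\]
\end{prop}

\begin{proof}
We keep $x,y,n$ fixed and decrease $\kappa$. Write $V'=L_*-n$ for the running value of $V$. Since $\partial L_*/\partial\log\kappa\asymp y$, letting $V'$ range over $[-V,V]$ changes $\kappa$ by $o(1-\kappa)$. So the sequence stays regular, and $N,\sigma,\gamma$ change by factors $1+o(1)$. Define $\varrho\ge0$ by $R=\gamma\varrho^2$. By Lemma \ref{lem:det}(ii),
\begin{equation}\label{eq:flow}
-\frac{\d}{\d V'}\log F_n=\frac{\varrho^2}{\sigma^3}.
\end{equation}
Taking $d=V'/2$ in Lemma \ref{lem:loop} gives
\begin{equation}\label{eq:rholow}
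\varrho\ge(1-o(1))V'_+/2 .
\end{equation}
It remains to prove a matching upper bound.

\emph{Step 1.} We claim that if $\sigma\le\varrho\le cN$ and $|V'|\le2\varrho$, then
\begin{equation}\label{eq:dich}
2\varrho\le V'_++C\mathcal E,\qquad\mathcal E:=\frac{\varrho^2}N+\sqrt{\frac N\varrho}.
\end{equation}
For $d\in[\varrho/4,2\varrho]$ we have $p(d)=\gamma\sigma^3(1+O(\varrho/N))$. So Lemma \ref{lem:loop} gives
\[
\sigma^3\Xi(d)=\varrho^2/d+d-V'+O(\varrho^2/N).
\]
In particular $\psi^2\le\Xi=O(\varrho/N)$ on this interval. For $d\ge\varrho/2$,
\[
U(d)\le\frac4\varrho\big(\psi(\varrho/2)-\psi(\varrho/4)\big)=O\big((N\varrho)^{-1/2}\big).
\]
Lemma \ref{lem:ric} gives $\Xi=\psi^2+O(\psi^4+U)$, and hence
\[
\sigma^3\psi(d)^2=\varrho^2/d+d-V'+O(\mathcal E),\qquad d\in[\varrho/2,2\varrho].
\]
If $\psi$ has a zero in this interval, then \eqref{eq:dich} follows from $\varrho^2/d+d\ge2\varrho$. Otherwise $\psi^2$ is monotone on the interval, since $\psi$ is increasing. Its value at one of the endpoints is then at most $\psi(\varrho)^2$. This gives $\frac52\varrho\le2\varrho+C\mathcal E$, which also implies \eqref{eq:dich}.

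\emph{Step 2.} By the last part of Proposition \ref{prop:id}, monotonicity and \eqref{eq:ejs}, all applied with $q=0$,
\[
1-F_n\le\e^{V'/\sigma}\,\ee^{t_*-1/\sigma,\,t_*}\big[\e^{(H-h_*)/\sigma}\big]\le C\e^{V'/\sigma}.
\]
So $F_n\ge\frac12$ when $V'\le-C_1\sigma$, for some constant $C_1$. By \eqref{eq:flow} there is a point $V_0\in[-(C_1+1)\sigma,-C_1\sigma]$ at which $\varrho\le C\sigma$.

\emph{Step 3.} Fix $\eps\in(0,1)$. Choose $K$ large and $c_0$ small, so that $C\mathcal E\le\eps\varrho$ whenever $K\sigma\le\varrho\le c_0N$. We may assume that $K\ge C_1+1$ and that $\varrho\le K\sigma$ at $V_0$. By Step 1, for $V'\in[V_0,V]$ the value $\varrho$ cannot lie in the interval
\[
\big(\max\{K\sigma,\,V'_+/(2-\eps)\},\ c_0N\big].
\]
The left endpoint is $o(N)$, and $\varrho$ is continuous in $V'$. Therefore $\varrho\le\max\{K\sigma,V'_+/(2-\eps)\}$ on all of $[V_0,V]$.

Since $\eps$ is arbitrary, this bound and \eqref{eq:rholow} give the asymptotics of $R$. Integrating \eqref{eq:flow} from $V_0$ to $V$ gives those of $F_n$.
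\end{proof}

In the setting of the proposition, $\Gamma(n+d)\ge0$ and $p(d)\asymp N$ for $0<d\le V$. Hence
\begin{equation}\label{eq:Xi}
\Xi(d)\le\frac{CV^2}{Nd},\qquad0<d\le V .
\end{equation}

\section{Tail estimates for height functions}\label{sec:height}

Throughout this section we work along regular sequences with $q>0$. We write $I=I(z,w)$. For $z\ge0$,
\[
I=\tfrac13(w-\sqrt z)^2(w+2\sqrt z).
\]
It follows that $I(w^2+u,w)\asymp\min(u^2/w,u^{3/2})$ for $u>0$, and that
\begin{equation}\label{eq:Igauss}
\frac{u^2}{12w}\le I\le\frac{u^2}w,\qquad|\partial_zI|\le\frac uw\qquad\text{for }z=w^2-u\in[0,w^2].
\end{equation}

\subsection{The right tail}

\begin{prop}\label{prop:right}
Assume \eqref{eq:side}, $0\le h-\Phi'(t)\ll N$ and $I\to\infty$. Then $\log\pp^{t,t}[H\ge h]\sim-I$.
\end{prop}

\begin{proof}
Let $\bar H=(H-\ee H)/\sigma$ and $0\le a\ll\sigma$. By Lemma \ref{lem:det}(i), for $0\le r\le a/\sigma$,
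\[
-\Phi''(t-r)=(2+o(1))\sigma^3(t_*-t+r),
\]
and $|\Phi''(t+r)|$ is at most an expression of the same form. Theorem \ref{thm:mgf} and Taylor's formula therefore give
\[
\log\ee[\e^{a\bar H}]=(1+o(1))\big(wa^2+a^3/3\big)+O(1).
\]
Put $a_0=\sqrt z-w$, which is $o(\sigma)$. Then $I=wa_0^2+\frac23a_0^3$ and $z-w^2=2wa_0+a_0^2$. Pass to a subsequence along which $wa_0^2/I\to\alpha$ and $a_0^3/I\to\alpha'$, so that $\alpha+\frac23\alpha'=1$. For each $\theta\ge0$,
\[
I^{-1}\log\ee[\e^{\theta a_0\bar H}]\to\phi(\theta):=\alpha\theta^2+\alpha'\theta^3/3 .
\]
The event $H\ge h$ is the event $a_0\bar H/I\ge\phi'(1)+o(1)$. The function $\phi$ is smooth and strictly convex on $(0,\infty)$, so the G\"artner--Ellis argument applies. Chebyshev's inequality at $\theta=1$ gives the upper bound. Tilting at $\theta$ slightly larger than $1$, where $a_0\bar H/I$ concentrates at $\phi'(\theta)$, gives the lower bound. The resulting rate is $\phi'(1)-\phi(1)=1$.
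\end{proof}

\subsection{Upper bound for the left tail with step data}

\begin{prop}\label{prop:A}
If $V=v\sigma$ with $\sigma\ll V\ll N$, then $\pp^{\step}[H\le h_*-V]\le\e^{-(1-o(1))v^3/12}$.
\end{prop}

\begin{proof}
Fix a small $\eps>0$, and let $m=\lfloor L_*-V\rfloor$ and $k=\lceil\eps V\rceil$. By Proposition \ref{prop:schur} and the pigeonhole principle, there is $n\in[m+k,m+2k)$ with
\begin{equation}\label{eq:pigeon}
\log\frac{F_{n+1}}{F_n}\le\frac{-\log F_{m+k}}k\le\frac{CV^2}{\eps N}=o(V).
\end{equation}
We will show that $\pp^{\step}[L\le m]\le CF_n$. By Proposition \ref{prop:schur}, this suffices.

The measure $\qq$ is symmetric in $x$ and $y$, so assume $y\le x$. Under $\qq$, the $y$ points $\lambda_i+n-i$ form the orthogonal polynomial ensemble on $\{-B,-B+1,\dots\}$ with the Meixner weight $\mathfrak m(l)=\kappa^l(l+A)!/(l+B)!$. Its holes are the points $n+j-1-\lambda'_j$, $j\ge1$. Let $\mathcal K$ be its symmetric correlation kernel restricted to the sites $-d$, $1\le d\le B$. Then $\det\mathcal K=F_n$.

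A hole at $-d$ contributes a factor of at most $q^{k+d}$ to the product in \eqref{eq:id}. Let $G_d$ be the diagonal entry of $\mathcal K^{-1}$ at $-d$. Summing over the set $S$ of negative holes, and using Jacobi's minor identity and Hadamard's inequality, we get
\begin{equation}\label{eq:had}
g(0)\,\pp^{\step}[L\le m]\le\sum_S\det\mathcal K_{S^c}\prod_{-d\in S}q^{k+d}\le F_n\prod_{d=1}^B\big(1+q^{k+d}G_d\big).
\end{equation}
By Cramer's rule, $G_1=F_{n+1}/F_n$. We next compare $G_d$ with $G_1$.

The kernel projects onto polynomials of degree less than $y$, multiplied by $\sqrt{\mathfrak m}$. So $G_d$ is the least value of $\sum_lP(l)^2\mathfrak m(l)$ over such polynomials $P$ that vanish at all negative sites except $-d$ and satisfy $P(-d)^2\mathfrak m(-d)=1$. Factoring out the prescribed zeros gives
\[
G_d-1=\min_{\deg\pi\le n}\ \frac1{c_d\,\pi(-d)^2}\sum_{l\ge0}\frac{\pi(l)^2\omega(l)}{(l+d)^2},\qquad c_d=\kappa^{-d}(A-d)!\,(B-d)!\,((d-1)!)^2 .
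\]
For $d=1$, the minimizer is orthogonal to all polynomials of degree less than $n$ for the weight $\omega(l)/(l+1)$. By Heine's formula it is
\[
\pi(\zeta)=\ee_n\prod_{i=1}^n\frac{l_i-\zeta}{l_i+1},\qquad\pi(-1)=1 .
\]
Use this polynomial as a test function for general $d$. By Jensen's inequality,
\[
\pi(-d)=\ee_n\prod_{j=1}^{d-1}X(j)\ge\exp\sum_{j=1}^{d-1}\ee_n\log X(j).
\]
Since $c_j/c_{j+1}=p(j)^2/j^2$ and $l+d\ge l+1$, we conclude that
\[
G_d-1\le(G_1-1)\exp\Big(-2\sum_{j=1}^{d-1}\psi(j)\Big).
\]
By \eqref{eq:Xi} and Lemma \ref{lem:ric}, $-\psi(j)\le CV/\sqrt{Nj}$ for $j\le V/2$. Since $\psi$ is increasing, $-\psi(j)\le C\sqrt{V/N}$ for larger $j$. Together with \eqref{eq:pigeon}, this gives $G_d\le\e^{o(V+d)}$ uniformly in $d$. As $q\le1-\mfa$ and $k\ge\eps V$, the product in \eqref{eq:had} tends to $1$.
\end{proof}

\subsection{Lower bound for the left tail with sparse boundary data}

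\begin{prop}\label{prop:B}
For each $\eps>0$ there is $K=K(\eps,\mfa)$ with the following property. If $V=v\sigma$ with $\sigma\ll V\ll N$, and $\vartheta=K\sqrt{V/N}$, then eventually
\[
\pp^{t_*-\vartheta,\,t_*+\vartheta}[H\le h_*-V]\ge\e^{-(1+\eps)v^3/12}.
\]
\end{prop}

\begin{proof}
It is enough to obtain the bound with $C\eps$ in place of $\eps$, for small $\eps$. Put $\beta=\e^{t_*-\vartheta}$, $\beta'=\e^{-t_*-\vartheta}$, $d=\lceil\eps V\rceil$ and $n=\lfloor L_*-V\rfloor-3d$. We will show that
\begin{equation}\label{eq:goal}
\qq^{t_*-\vartheta,\,t_*+\vartheta}[\ell(\mu)\le n+2d]\ge F_n/2 .
\end{equation}
Given this, apply \eqref{eq:id} with $m=n+2d$. The product on its right side is at least $g(0)$ when the length is at most $m$. Since $M\ge0$,
\[
g(0)F_n/2\le\pp^{t_*-\vartheta,\,t_*+\vartheta}[L\le n+3d]+q^{d^2/2}.
\]
We have $d^2\gg V^3/N$, so the last term is $o(F_n)$. The claim then follows from Proposition \ref{prop:schur}.

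\emph{Step 1: adding the dual variables.} Sample $\lambda$ from $\qq$. Starting from $\lambda^{(0)}=\nu^{(0)}=\lambda$, run two conditionally independent Markov chains, each of which adds a vertical strip at every step. The probability of $\lambda^{(i+1)}$ is proportional to $(\kappa\beta q^i)^{|\lambda^{(i+1)}|}s_{\lambda^{(i+1)}}(1^y)$. The probability of $\nu^{(i+1)}$ is proportional to $(\beta'q^i)^{|\nu^{(i+1)}|}s_{\nu^{(i+1)}}(1^x)$. By the Pieri rule, the first $J$ steps of the two chains together form a Schur process.

Use these as the two sides of a $J\times J$ RSK growth diagram \cite{F} for the transposed partitions. The entries $\mathsf g_{ij}$, $0\le i,j<J$, are independent, with $\pp[\mathsf g_{ij}\ge k]=(\beta\beta'q^{i+j})^k$. Recall the local rule. Given $\varkappa$, which interlaces below both $\alpha$ and $\tilde\alpha$, and given an entry $\mathsf g$, it produces the partition with rows
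\[
\max(\alpha_1,\tilde\alpha_1)+\mathsf g,\qquad\max(\alpha_{r+1},\tilde\alpha_{r+1})+\min(\alpha_r,\tilde\alpha_r)-\varkappa_r\quad(r\ge1).
\]
This rule is a bijective proof of the skew Cauchy identity. So the partition $\mu$ at the far corner follows the Schur measure with the first $J$ dual variables on each side. The formula for the first row gives
\begin{equation}\label{eq:rsk}
\ell(\mu)\le\max\{\ell(\lambda^{(J)}),\ell(\nu^{(J)})\}+\sum_{i,j}\mathsf g_{ij},\qquad\ee\sum_{i,j}\mathsf g_{ij}\le C/\vartheta .
\end{equation}
The law of $\mu$ converges to $\qq^{t_*-\vartheta,t_*+\vartheta}$ as $J\to\infty$, and the bounds below are uniform in $J$.

\emph{Step 2: growth of the length.} Fix $\lambda$ with $\ell(\lambda)\le n$, and evaluate $X$ and $Y$ on $\lambda$. Put
\[
n_i=\max\{\ell(\lambda^{(i)}),n+d\},\qquad\rho=\frac{\beta\kappa(B-d)}{d\,X(d)} .
\]
Condition on $\lambda^{(i)}$ and on the first $n_i$ rows $\tilde\lambda_1,\dots,\tilde\lambda_{n_i}$ of $\lambda^{(i+1)}$. The rest of $\lambda^{(i+1)}$ consists of $n_{i+1}-n_i$ rows of length one. Let $P_j$ be the conditional probability that there are $j$ such rows. Suppose that $j\ge1$ and $P_j>0$, and write $k=n_i+j$. Weyl's dimension formula gives
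\[
\frac{P_j}{P_{j-1}}=\kappa\beta q^i\,\frac{y-k+1}j\prod_{r\le n_i}\frac{\tilde\lambda_r-r+k-1}{\tilde\lambda_r-r+k}.
\]
The product increases if we replace $\tilde\lambda_r$ by its upper bound $\lambda_r+i+1$. The factors with $r>n$ then telescope, and the product becomes $(i+j)/(d'X(d'))$, where $d'=k+i-n>d$. By Lemma \ref{lem:ric}, $d'X(d')\ge d\,X(d)$. Also $y-k+1\le B-d$. Hence
\[
\frac{P_j}{P_{j-1}}\le\rho\,q^i\,\frac{i+j}j .
\]
Suppose $\rho<1$. For $i=0$, the increment $n_1-n_0$ has mean at most $\rho/(1-\rho)$. For $i\ge1$ we have $P_j\le\binom{i+j}jq^{ij}$, so the mean is at most $(i+1)q^i(1-q^i)^{-i-2}$. These bounds are summable in $i$. Therefore
\begin{equation}\label{eq:incr}
\ee\big[(\ell(\lambda^{(J)})-n-d)_+\,\big|\,\lambda\big]\le\frac1{1-\rho}+C .
\end{equation}
The same bound holds for $\nu^{(J)}$, with $\rho'=\beta'(A-d)/(d\,X(d))$ in place of $\rho$.

\emph{Step 3: conclusion.} By Lemma \ref{lem:det}(ii), $\kappa(B-d)/(A-d)=\e^{-2t_*}(1+O(V/N))$. So $\rho$ and $\rho'$ are both of the form $\e^{-\vartheta+O(V/N)}/Y(d)$. By \eqref{eq:Xi} and Lemma \ref{lem:ric},
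\[
\ee_n(\log Y(d))^2\le\frac{CV}{\eps N}.
\]
Thus, for $K$ large, we have $\rho,\rho'\le\e^{-\sqrt{V/N}}$ with conditional probability at least $\frac34$ given $\ell(\lambda)\le n$. For such $\lambda$, \eqref{eq:rsk} and \eqref{eq:incr} show that $(\ell(\mu)-n-d)_+$ has conditional mean $O(\sqrt{N/V})$. This is $o(d)$, because $V^3\gg N$. Markov's inequality gives \eqref{eq:goal}.
\end{proof}

\subsection{The left tail off the characteristic direction}

We assume \eqref{eq:side}. For $s\in[t,t_*]$ define
\[
\mathcal J(s)=\Phi(s)-\Phi(t)-(s-t)\Phi'(s)=\int_t^s(r-t)|\Phi''(r)|\,\d r,\qquad z_s=\frac{\Phi'(s)-h_*}\sigma .
\]
As $s$ runs over this interval, $z_s$ decreases from $w^2$ to $0$. Lemma \ref{lem:det}(i) gives
\[
\sqrt{z_s}\sim\sigma(t_*-s),\qquad w^2-z_s\sim\sigma^2\big((t_*-t)^2-(t_*-s)^2\big).
\]
Consequently
\begin{equation}\label{eq:J}
\sigma(s-t)\sim w-\sqrt{z_s},\qquad\mathcal J(s)\sim I(z_s,w).
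\end{equation}

\begin{prop}\label{prop:leftup}
If $0\le\Phi'(t)-h\ll N$ and $I\to\infty$, then
\[
\pp^{t,t}[H\le h]\le\pp^{-\infty,t}[H\le h]\le\e^{-(1-o(1))I}.
\]
\end{prop}

\begin{proof}
The first inequality is monotonicity. For $r\in[t,t_*]$ let $j(r)=\lceil x-x_0(r)\rceil$, which is nonnegative and nonincreasing in $r$. Let
\[
h_*(j)=\min_r\big(\Phi'(r)+jb_2(r)\big)
\]
be the value of $h_*$ for the box of width $x-j$. It is increasing in the real variable $j$, and for $j=x-x_0(r)$ the minimum is attained at $r$. Hence $h_*(j(r))\ge\Phi'(r)+j(r)b_2(r)-1$. Define
\[
Z=\max_{0\le j\le j(t)}\big(h_*(j)-\mathsf S_j\big)\ge h_*,\qquad\mathcal T(V)=\max_{0\le j\le j(t)}\pp[H_j\le h_*(j)-V].
\]
Conditioning on the south boundary in \eqref{eq:subbox} gives $\pp^{-\infty,t}[H\le h]\le\ee\,\mathcal T(Z-h)$. Since $j(t)=o(N)$, the bound of Proposition \ref{prop:A} applies to $\mathcal T$.

To control $Z$, fix $s\in[t,t_*]$ and bound the maximum by an average:
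\[
(s-t)Z\ge\int_t^s\big(\Phi'(r)+j(r)b_2(r)-1-\mathsf S_{j(r)}\big)\,\d r .
\]
The set of $r\in[t,s]$ with $j(r)\ge i$ is either empty or an interval starting at $t$. Call its length $\tau_i$. Then
\[
\ee\exp\int_t^s\mathsf S_{j(r)}\,\d r=\prod_i\frac{1+\e^{t+\tau_i}}{1+\e^t}=\exp\int_t^sj(r)b_2(r)\,\d r .
\]
Thus $\ee[\e^{-(s-t)Z}]\le C\e^{\Phi(t)-\Phi(s)}$, and so $\pp[Z\le\Phi'(s)]\le C\e^{-\mathcal J(s)}$. We conclude that
\begin{equation}\label{eq:split}
\pp^{-\infty,t}[H\le h]\le C\e^{-\mathcal J(s)}\,\mathcal T(h_*-h)+\mathcal T(\Phi'(s)-h).
\end{equation}
Fix a small $\eps>0$, and pass to a subsequence along which $z$ has constant sign.

Suppose $z=w^2-u\ge0$. Then $w,u\to\infty$ by \eqref{eq:Igauss}. Choose $z_s=z+\eps u$. By \eqref{eq:Igauss} and \eqref{eq:J}, $\mathcal J(s)\ge(1-C\eps)I$. The last term in \eqref{eq:split} is at most $\e^{-c\eps^3u^3}$, and $u^3\gg I$.

Suppose $z=-v<0$. Then $I\sim w^3/3+v^3/12$. Choose $z_s=\eps w^2$. The first term in \eqref{eq:split} is at most
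\[
\exp\big(-(1-C\eps)w^3/3-v^3/12+o(I)\big).
\]
The second is at most $\exp(-(1-o(1))(v^3+\eps^3w^6)/12)$, and $\eps^3w^6/12\ge w^3/3-C_\eps$.

In both cases the claim follows on letting $\eps\to0$.
\end{proof}

\begin{prop}\label{prop:leftlow}
Under the same hypotheses, $\pp^{t,t}[H\le h]\ge\e^{-(1+o(1))I}$.
\end{prop}

\begin{proof}
Let $s_-\le t\le s_+$ and $h'\le h$. By monotonicity and Lemma \ref{lem:sym},
\begin{equation}\label{eq:swap}
\pp^{t,t}[H\le h]\ge\pp^{s_+,s_-}[H\le h]\ge\e^{\Phi(s_-)-\Phi(s_+)+(s_+-s_-)h'}\,\pp^{s_-,s_+}[h'\le H\le h].
\end{equation}
After passing to a subsequence, one of the following two cases holds.

\emph{Case 1: $z=w^2-u\ge\eps_0w^2$ for a fixed $\eps_0>0$.} Fix $0<\eps<\eps_0/2$. Take $s_-=t$, take $s_+=s$ with $z_s=z-\eps u$, and let $h'=h-2\eps u\sigma$. The exponential factor in \eqref{eq:swap} equals $\exp(-\mathcal J(s)-\eps u\sigma(s-t))$. By \eqref{eq:Igauss} and \eqref{eq:J}, it is at least $\e^{-(1+C\eps)I}$. By monotonicity,
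\[
\pp^{t,s}[h'\le H\le h]\ge1-\pp^{s,s}[H>\Phi'(s)+\eps u\sigma]-\pp^{-\infty,s}[H<\Phi'(s)-\eps u\sigma].
\]
Apply Propositions \ref{prop:right} and \ref{prop:leftup} with $s$ in place of $t$, so that $w$ is replaced by $\sqrt{z_s}\le w$. The two rates are at least $c\min\{\eps^2u^2/w,(\eps u)^{3/2}\}$, which tends to infinity. So the probability on the left tends to $1$.

\emph{Case 2: $z_+\le o(1)w^2$.} Put $v=\max(z_-,I^{1/4})$. Then $1\ll v\ll\sigma^2$ and $I\sim w^3/3+v^3/12$. We may lower $h$ to $h_*-v\sigma$. Fix $\eps\in(0,1)$ and let $\vartheta$ be as in Proposition \ref{prop:B}, so that $\sigma\vartheta=O_\eps(\sqrt v)$. Take
\[
s_-=\min(t,t_*-\vartheta),\qquad s_+=t_*+\vartheta,\qquad h'=h_*-2v\sigma .
\]
The exponent in \eqref{eq:swap} is
\[
-\int_{s_-}^{s_+}(\Phi'(r)-h_*)\,\d r-2v\sigma(s_+-s_-)\ge-(1+o(1))\frac{w^3}3-C_\eps(v^{3/2}+vw),
\]
and $v^{3/2}+vw=o(I)$. By monotonicity and Propositions \ref{prop:A} and \ref{prop:B},
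\[
\pp^{s_-,s_+}[h'\le H\le h]\ge\pp^{t_*-\vartheta,\,t_*+\vartheta}[H\le h]-\pp^{\step}[H<h']\ge\tfrac12\e^{-(1+\eps)v^3/12}.
\]
In both cases the claim follows on letting $\eps\to0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:step}}

First let $q>0$. Propositions \ref{prop:right}, \ref{prop:leftup} and \ref{prop:leftlow}, with the reduction \eqref{eq:side}, show that
\begin{equation}\label{eq:seq}
\log\mathcal P(h)\sim-I
\end{equation}
along every regular sequence with $|h-\ee H|\ll N$ and $I\to\infty$.

If Theorem \ref{thm:main} were false, there would be counterexamples with $c\to0$ and $C\to\infty$, and these form a regular sequence. By \eqref{eq:seq}, $I$ must be bounded along it. Then it is the lower bound in \eqref{eq:main} that fails, so $\mathcal P(h)\to0$. Move $h$ farther into the same tail, by $o(N)$, so that $I\to\infty$ slowly enough that $\e^{-2I}$ exceeds the original probability. This is possible because $I$ is continuous in $h$ and diverges at $|h-\ee H|=N^{2/3}$. The move can only decrease $\mathcal P(h)$, which contradicts \eqref{eq:seq}.

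The constants are uniform in $q\in(0,1-\mfa]$, and $I$ does not depend on $q$ when $\kappa$ is fixed. So the case $q=0$ follows by continuity. Corollary \ref{cor} follows from the form of $I$ for bounded $w$.

For step data, Propositions \ref{prop:A} and \ref{prop:B} and monotonicity give $\log\pp^{\step}[H\le h_*-v\sigma]\sim-v^3/12$ for $1\ll v\ll N^{2/3}$. The same argument by contradiction proves the S6V part of Theorem \ref{thm:step}. \qed

\section{Results for the ASEP}\label{sec:asep}

Suppose first that $\mathsf r_+>0$. Take $\delta_1=\eps\mathsf r_-$, $\delta_2=\eps\mathsf r_+$, $y=\lfloor T/\eps\rfloor$, $x=y+\mathsf x$ and $b_2(t)=b$. As $\eps\to0$, the height $H(x,y)$ converges in law to $J_T(\mathsf x)$, both for stationary and for step data. This is \cite[Corollary 4]{A17}; see \cite[Section 7.1]{LS} for the case where the west density depends on $\eps$.

Assumption \ref{ass} holds uniformly for small $\eps$. Moreover $N\to\tau$, $x_0-y\to(2b-1)\tau$, and
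\[
\Phi(r)\to-\tau b_2(r)-\mathsf x\log(1+\e^r)
\]
locally uniformly, together with all derivatives. The derivative of the limit is $\tau(b_2(r)-b_*)^2-\tau b_*^2$. So $h_*$ and $\sigma$ converge to the values in \eqref{eq:asep}, and $\ee H\to\ee J_T(\mathsf x)$. The estimates of Theorems \ref{thm:main} and \ref{thm:step} therefore pass to the limit. Their constants stay bounded as $\mathsf r_+\to0$, and the law of $J_T(\mathsf x)$ is continuous in the rates, so they also hold for $\mathsf r_+=0$. This proves Theorem \ref{thm:asep} and completes the proof of Theorem \ref{thm:step}. \qed

\appendix

\section{Proof of Proposition \ref{prop:id}}\label{a:id}

Let $P_\lambda,Q_\lambda$ be the Hall--Littlewood functions with parameter $q$, and let
\[
\Pi(u;v)=\sum_\lambda P_\lambda(u)Q_\lambda(v)=\prod_{i,j}\frac{1-qu_iv_j}{1-u_iv_j}
\]
be their Cauchy sum \cite[Chapter III]{M}. The Hall--Littlewood measure is $P_\lambda(u)Q_\lambda(v)/\Pi(u;v)$. We use two known results, for positive $u_i,v_j$ with $u_iv_j<1$.

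\begin{enumerate}
\item[(a)] (\cite[Section 4]{BBW}, see also \cite{BM}; arrows and empty edges are interchanged relative to \cite{BBW}.) Consider step data, with $\delta_1=(1-u_iv_j)/(1-qu_iv_j)$ and $\delta_2=q\delta_1$ at the vertex $(i,j)$. Let $L(i,j)=H(i,j)+i$. Fix a down-right path from the vertical axis to the horizontal axis. The values of $L$ along the path are distributed as the lengths of the partitions in the Hall--Littlewood process. This process has empty partitions at the two ends, a weight $P_{\lambda/\mu}(u_i)$ for each step $(i-1,j)\to(i,j)$, and a weight $Q_{\lambda/\mu}(v_j)$ for each step $(i,j)\to(i,j-1)$.

\item[(b)] (\cite{B18}.) For $n$ variables $u_i$, the Hall--Littlewood expectation of $\prod_{i=\ell(\lambda)+1}^n(1+\zeta q^{n-i})$ equals the expectation of $\prod_{i=1}^n(1+\zeta q^{\lambda_i+n-i})$ under the Schur measure with the same $u,v$.
\end{enumerate}

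With $u=1^x$ and $v=\kappa^y$, the model in (a) is ours. Letting $q\to0$ gives the last claim of the proposition.

Apply (a) to the variables $(u_1,\dots,u_J,1^x)$ and $(v_1,\dots,v_J,\kappa^y)$, with $u_i,v_j$ small. Use it once at the point $(J+x,J+y)$, and once along the west and south sides of the homogeneous $x\times y$ box. The Markov property of the vertex model gives, for each $k$,
\begin{multline}\label{eq:markov}
\sum_{\ell(\mu)=k}P_\mu(u,1^x)Q_\mu(v,\kappa^y)\\
=\Pi(1^x;\kappa^y)\sum P_{\nu^y}(u)\prod_{j=1}^yQ_{\nu^j/\nu^{j-1}}(\kappa)\prod_{i=1}^xP_{\lambda^i/\lambda^{i-1}}(1)\,Q_{\lambda^x}(v)\,T_k .
\end{multline}
The second sum is over chains of partitions with $\nu^0=\lambda^0$. The factor $T_k$ is the probability that the homogeneous model has $L=k$ at the northeast corner, given the boundary values $\ell(\nu^j)$ and $\ell(\lambda^i)$.

Since $J$ is arbitrary, the coefficients of $P_\alpha(u)Q_{\tilde\alpha}(v)$ on the two sides of \eqref{eq:markov} agree. So $u$ and $v$ may be replaced by any specializations that are nonnegative on the $P_\alpha$. Replace $u$ by the specialization $\hat\beta$ with power sums $(-1)^{k-1}\beta^k/(1-q^k)$, and $v$ by $\hat\beta'$. These are the dual variables that define $\qq^{s,t}$.

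We have $\Pi(\hat\beta;v)=\prod_j(1+\beta v_j)$, and $P_{(1^k)}$ is the elementary symmetric function. So $P_\alpha(\hat\beta)$ vanishes unless $\alpha$ is a single column. Writing $(q)_k=\prod_{i\le k}(1-q^i)$, we have $Q_{(1^k)}(\hat\beta)=\beta^k$ and $P_{(1^k)}(\hat\beta)=\beta^k/(q)_k$. For $e\in\{0,1\}$,
\[
P_{(1^{k+e})/(1^k)}(1)=1,\qquad Q_{(1^{k+e})/(1^k)}(\kappa)=\kappa^e(q)_{k+e}/(q)_k .
\]
Thus every partition on the right of \eqref{eq:markov} is a column. Let $M=\ell(\lambda^0)$, and let $e_j,e_i'\in\{0,1\}$ be the increments of the length along the west and south sides. The weight of the chain is
\[
\frac{(\beta\beta')^M}{(q)_M}\prod_j(\kappa\beta)^{e_j}\prod_i(\beta')^{e'_i}.
\]
An increment on the west side is an entering arrow, and an increment on the south side is an empty edge. So these are the boundary data of $\pp^{s,t}$, independent of $M$. We conclude that $L+M$ is distributed as $\ell(\mu)$ under the Hall--Littlewood measure with specializations $\rho_1,\rho_2$.

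Next divide (b) by $\prod_{j\ge0}(1+\zeta q^j)$ and put $\zeta=q^{m-n}$. The complement of $\{\lambda_i+n-i\}_{i\le n}$ in $\mathbb Z_{\ge0}$ is $\{n+j-1-\lambda'_j\}_{j\ge1}$. So the Hall--Littlewood expectation of $g(m-\ell(\lambda))$ equals the Schur expectation of the product in \eqref{eq:id}. Neither observable involves $n$. After clearing the normalizing constants, this is an identity of symmetric power series in $u$ and $v$, and we may specialize it at $\rho_1,\rho_2$. All the series converge absolutely, since they are dominated by Cauchy sums that are finite for $\kappa<1$ and $\beta\beta'<1$. This proves \eqref{eq:id}. \qed

\section{Deterministic estimates}

\begin{lem}\label{lem:det}
Let $b_i=b_i(t_*)$. Put $D=yb_1(1-b_1)=xb_2(1-b_2)$ and $\gamma=1/(b_2(1-b_1))$. The following hold along a regular sequence.
\begin{enumerate}
\item[(i)] We have $t_*-t=o(1)$, $\sigma^3\asymp N$ and $\gamma\asymp1$. If $r-t_*=o(1)$, then $\Phi''(r)=(2+o(1))\sigma^3(r-t_*)$. Moreover $w=(1+o(1))\sigma|t_*-t|\asymp|x-x_0|N^{-2/3}$.
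\item[(ii)] We have $\partial L_*/\partial\log\kappa=D\asymp y$ and $p_*:=(1-\kappa)D=\gamma\sigma^3$. Also $x-L_*=p_*\e^{t_*}$ and $\kappa(y-L_*)=p_*\e^{-t_*}$.
\item[(iii)] The function $\Gamma$ is decreasing, and $\Gamma(L_*+r)=-\gamma r+O(r^2/N)$ for $|r|\le cN$.
\end{enumerate}
\end{lem}

\begin{proof}
Assumption \ref{ass} implies $\kappa\ge\mfa^2$. For every $r$,
\[
\Phi''=b_2(1-b_2)(x_0(r)-x),\qquad x_0'(r)=2x_0(r)(b_2-b_1),\qquad b_2-b_1=(1-\kappa)b_2(1-b_1),
\]
where the $b_i$ are evaluated at $r$. So $x_0'\asymp N$ on bounded sets, which gives $|t_*-t|\asymp|x-x_0|/N$. We also get $\sigma^3=D(b_2-b_1)$ at $r=t_*$. Since $|x-y|=O(N)$ and $y|\log\kappa|=O(N)$, we have $\Phi''''=O(N)$. Taylor expansion at $t_*$ now gives (i).

For (ii), differentiate $L_*=x+\min_r(yb_1(r)-xb_2(r))$ in $\log\kappa$. The other formulas follow by substituting $y=D/(b_1(1-b_1))$ and $x=D/(b_2(1-b_2))$. The same substitution gives $L_*=D(2+\kappa\e^{t_*}+\e^{-t_*})$.

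For (iii), write
\[
\Gamma(k)=2\sqrt{\kappa(x-k)(y-k)}+\kappa(x-k)+\kappa(y-k)-(1-\kappa)k .
\]
Each term is decreasing. By (ii), $\Gamma(L_*)=0$ and $-\Gamma'(L_*)=(1+\kappa\e^{t_*})(1+\e^{-t_*})=\gamma$. Finally $\Gamma''=O(1/N)$ near $L_*$, because $x-L_*\asymp y-L_*\asymp N$.
\end{proof}

\end{document}
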